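# Probabilistic Bisimulation on Distributions: The Precise Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermanns, Krčál and Křetínský defined a bisimulation on probability distributions and decided it in exponential time for finite probabilistic automata and for deterministic stochastic automata with exponential clocks. The bound for finite systems was later lowered to coNP. We determine the complexity of both problems. For finite systems of size $N$ we give a deterministic algorithm running in time $N^{O(\log N)}$, and in polynomial time when branching is bounded. This is optimal under the Exponential Time Hypothesis. More precisely, the problem is complete, under polynomial-time Turing reductions, for polynomial time with $O(\log^2N)$ non-deterministic bits. For deterministic stochastic automata we prove the conjectured decidability for expolynomial clocks and show that the problem is PSPACE-complete.

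## 1 Introduction

Probabilistic systems can be compared state by state or distribution by distribution. The bisimulation of Hermanns, Krčál and Křetínský [10] does the latter, and it relates mixtures whose components behave differently. For an example, take two states $\mathsf h,\mathsf t$ that loop under different labels, let $\pi=\frac12\mathsf h+\frac12\mathsf t$, and add four states as follows.

| state | targets of its $a$-transitions | achievable probability of $\mathsf t$ |
|---|---|---|
| $s_1$ | $\mathsf h,\ \mathsf t$ | $[0,1]$ |
| $s_2$ | $\pi$ | $\{1/2\}$ |
| $s_3$ | $\mathsf h,\ \pi$ | $[0,1/2]$ |
| $s_4$ | $\pi,\ \mathsf t$ | $[1/2,1]$ |

No two of these states are bisimilar. Yet $\frac12s_1+\frac12s_2$ and $\frac12s_3+\frac12s_4$ are, since both achieve exactly $[1/4,3/4]$. In general the intervals become polytopes, and their sums may have exponentially many vertices.

The algorithm of [10] enumerates these vertices. That paper asks whether polynomial time is possible, and what the precise complexity is. Fijalkow, Kiefer and Shirmohammadi [8], working with labelled Markov decision processes, obtained a coNP bound, which is the best we know of. For continuous time, [10] decides bisimilarity of deterministic stochastic automata with exponential clocks and conjectures that expolynomial clocks, such as uniform ones, can be handled too.

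Let $\beta_2\mathrm P$ be the class of languages accepted in polynomial time with $O(\log^2N)$ non-deterministic bits [12, 4]. Throughout, $N$ is the input length. **Our results** are these.

- Bisimilarity on a finite system with at most $b\ge2$ transitions per state can be computed in time $N^{O(\log b)}$, and also in polynomial time with a $\beta_2\mathrm P$ oracle (Theorem 1).
- Non-bisimilarity is $\beta_2\mathrm P$-hard, even for acyclic systems with one label (Theorem 3). So a polynomial algorithm exists exactly if $\beta_2\mathrm P=\mathrm P$. Time $N^{o(\log N)}$ would refute the Exponential Time Hypothesis (ETH) [11].
- Bisimilarity of deterministic stochastic automata with expolynomial clocks is PSPACE-complete (Theorems 2 and 4).

The constructions are in the main text and the proofs are in the appendices.

## 2 Bisimulation on distributions

A system has measurable spaces $S$ of states and $L$ of labels, and transitions $(s,a,\pi)$ with $\pi$ a distribution on $S$. For measurable $A\subseteq L$, let $S_A$ be the set of states with a transition labelled in $A$. We write $\mu\xrightarrow{A}\mu'$ if $\mu(S_A)>0$ and
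$$\mu'=\frac1{\mu(S_A)}\int_{S_A}\nu_s\,\mu(ds),$$
where $\nu_s$ depends measurably on $s$ and is a convex combination of targets of transitions of $s$ labelled in $A$. As in the algorithm and the coalgebraic definition of [10], a combination may involve several labels. This convention matters only for the finite upper bound.

**Definition 1 ([10]).** A symmetric relation $R$ on distributions is a *bisimulation* if, whenever $\mu R\nu$ and $A$ is measurable,

1. $\mu(S_A)=\nu(S_A)$, and
2. every $\mu\xrightarrow{A}\mu'$ is matched by some $\nu\xrightarrow{A}\nu'$ with $\mu'R\nu'$.

The largest bisimulation is denoted by $\sim$.

A *probabilistic automaton* (PA) is a system with finitely many states, labels and transitions. Its probabilities are rationals written in binary.

**Definition 2.** A *stochastic automaton* (SA) has finite sets of locations $Q$, clocks $\mathcal C$ and actions, and edges $(q,a,X,q')$ with guard $X\subseteq\mathcal C$. Each location $q$ has a set $\kappa(q)$ of clocks to be sampled, and each clock has a distribution on $(0,\infty)$.

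The states of an SA are the pairs $(q,\xi)\in Q\times\mathbb R^{\mathcal C}$. An edge $(q,a,X,q')$ has *delay* $\max(\{0\}\cup\xi(X))$. An edge of least delay $t$ is taken, with label $(a,t)$. All clocks then decrease by $t$, and those in $\kappa(q')$ are sampled afresh, independently. A location without edges halts.

A location $q$ is identified with the distribution in which the clocks of $\kappa(q)$ are freshly sampled and the others are $0$. The SA is *deterministic* if, from every location, the edge of least delay is almost surely unique at every step taken.

## 3 Algorithms

Both algorithms turn bisimilarity into linear identities. These are identities between indicator functions of cones for finite systems, and between trace densities in continuous time.

### 3.1 Finite systems – cancelling cones

Fix a PA with $n$ states and $m$ transitions, at most $b\ge2$ of which leave any one state. Distributions are row vectors. Following [10], we seek a *minimal bisimulation matrix*, that is, a matrix $E$ such that $\mu\sim\nu$ iff $(\mu-\nu)E=0$.

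For a column $u\in\mathbb R^S$ and $A\subseteq L$ put
$$(H_Au)(s)=\max\{\pi u\mid (s,a,\pi)\text{ is a transition},\ a\in A\}$$
for $s\in S_A$, and $(H_Au)(s)=0$ otherwise. Let $V$ be the least linear subspace that contains the all-ones column $\mathbf 1$ and is closed under every $H_A$. The first lemma recasts the characterisation by extremal choices in [10, 8].

**Lemma 1.** *$\mu\sim\nu$ iff $(\mu-\nu)u=0$ for all $u\in V$.*

There are exponentially many sets $A$, and each $H_A$ may have exponentially many linear pieces. We treat these two obstacles in turn.

**Sets of labels.** Let $L(s)$ be the set of labels available in $s$. Call $A\neq\emptyset$ *small* if $2^{|A|}\le m+1$ and $A\subseteq L(s)$ for some $s$. There are at most $n(m+1)^{\log_2b}$ small sets.

**Lemma 2.** *Let $\rho$ be a row and $u$ a column. If $\rho H_Au=0$ for all small $A$, then $\rho H_Au=0$ for all $A\subseteq L$.*

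**Linear pieces.** We test whether the pieces cancel without listing them. Square brackets denote indicator functions.

**Definition 3.** A *domain* is a set $K\subseteq\mathbb R^d$ given by rational linear equations and strict inequalities. A *term* $(c,\Lambda)$ consists of a rational $c$ and a finite set $\Lambda$ of strict rational linear inequalities. Terms $(c_i,\Lambda_i)$ *cancel on* $K$ if $K=\emptyset$ or
$$f=\sum_ic_i\,[\text{all inequalities of }\Lambda_i\text{ hold}]$$
vanishes almost everywhere on $K$. The measure is the Lebesgue measure of the affine hull of $K$, read as counting measure if $K$ is a point.

**Example 1.** In the system of Section 1, take $\rho=s_1+s_2-s_3-s_4$ and $\delta=u(\mathsf t)-u(\mathsf h)$. For $\delta\ne0$, the derivative of $\rho H_{\{a\}}u$ with respect to $u(\mathsf t)$ is $\frac12-\frac12[\delta>0]-\frac12[\delta<0]$. These terms cancel, although their sum is non-zero at $\delta=0$.

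If a form $\ell$ takes both signs on $K$, we call $D=K\cap\{\ell>0\}$ a *half*. Its *opposite* is $\bar D=K\cap\{\ell<0\}$ and its *wall* is $\partial D=K\cap\{\ell=0\}$. If $D$ occurs in many terms, then many terms vanish on $\bar D$. If $D$ and $\bar D$ both occur in few terms, then the jump of $f$ across their wall involves few terms. Either way the problem shrinks by a constant factor.

**Algorithm 1** (cancellation on $K$).

1. Delete the terms whose inequalities have no common solution in $K$. If no term remains, accept. Otherwise let $r$ be the number remaining.
2. Delete the inequalities that hold throughout $K$, and regard each $\Lambda_i$ as a set of halves, identifying equal ones. Call a half *heavy* if it occurs in at least $r/3$ terms.
3. For each heavy $D$, recurse on $\bar D$ with the terms not containing $D$.
4. Let $K^*$ be the intersection of $K$ with all heavy halves. If $K^*\ne\emptyset$:
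   - (a) evaluate $f$ at one point of $K^*$ that lies on no wall of an occurring half;
   - (b) for each such wall $\partial D$ that meets $K^*$, recurse on $K^*\cap\partial D$ with the *jump terms*: $(c_i,\Lambda_i\setminus\{D\})$ for $D\in\Lambda_i$, and $(-c_i,\Lambda_i\setminus\{\bar D\})$ for $\bar D\in\Lambda_i$.
5. Accept unless a recursive call rejects or the value in (a) is non-zero.

**Proposition 1.** *Algorithm 1 accepts iff the terms cancel on $K$. On $r$ terms with at most $b\geq2$ inequalities each, its running time is $r^{O(\log b)}$ times a polynomial in the input length. Non-cancellation belongs to $\beta_2\mathrm P$.*

Now let $E$ be a matrix with $n$ rows and $d$ columns, and fix $A$. For $s\in S_A$, let $X_s$ be the set of rows $\pi E$ obtained from transitions $(s,a,\pi)$ with $a\in A$. For $v\in X_s$ put
$$C_{s,v}=\{x\in\mathbb R^d\mid vx>v'x\text{ for all }v'\in X_s\setminus\{v\}\}.$$
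For each $s$, these cones partition $\mathbb R^d$ up to a null set. The $j$th partial derivative of $x\mapsto\rho H_A(Ex)$ is almost everywhere equal to
$$f_{A,\rho,j}=\sum_{s\in S_A}\sum_{v\in X_s}\rho(s)\,v_j\,[C_{s,v}].$$
This is a sum of at most $m$ terms, each with fewer than $b$ inequalities.

**Algorithm 2** (bisimulation on PA). Start with $E=(\mathbf 1)$ and repeat the following.

1. Compute a basis of $\{\rho\mid\rho E=0\}$.
2. Find a small $A$, a basis vector $\rho$ and an index $j$ such that $f=f_{A,\rho,j}$ does not cancel on $\mathbb R^d$. If there are none, return $E$.
3. Set $K=\mathbb R^d$. For each $s\in S_A$ in turn, find $v^s\in X_s$ such that $f$ does not cancel on $K\cap C_{s,v^s}$, and replace $K$ by this set.
4. Append to $E$ the column $w$ with $w(s)=v^s_j$ on $S_A$ and $w(s)=0$ elsewhere.

**Theorem 1.** *Algorithm 2 computes a minimal bisimulation matrix in deterministic time $N^{O(\log b)}$. With an oracle in $\beta_2\mathrm P$ it runs in polynomial time.*

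### 3.2 Continuous-time systems – weighted automata

A clock is *expolynomial* if its density is piecewise a linear combination of functions $x^pe^{-\lambda x}$, with finitely many integer breakpoints. Rational breakpoints can be removed by rescaling time.

An algorithm needs a finite presentation of the parameters. We take the rates $\lambda$ to be rationals with a common denominator $h$, and the coefficients to be quotients of integer polynomials in $\eta=e^{1/h}$. This includes the normalising constants of truncated distributions. The degrees $p$ are written in unary and all other integers in binary.

**Theorem 2.** *Given a deterministic SA with expolynomial clocks and locations $q_1,q_2$, one can decide in polynomial space whether $q_1\sim q_2$.*

The tableau of [10] works in a finite-dimensional space of distributions, which memorylessness provides. Here the future depends on the real-valued ages of the clocks, so we argue with traces.

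**Lemma 3.** *$q_1\sim q_2$ iff, for every $n$, they induce the same subprobability measure on sequences of $n$ labels.*

**Trace densities.** A *mode* is a pair $(q,R)$, where $R$ is the set of *running* clocks, those with positive value. There are two kinds of *move* from $(q,R)$.

- An *instant* move is an edge $(q,a,X,q')$ with $X\cap R=\emptyset$. Here we put $D=\emptyset$.
- A *timed* move is an edge $(q,a,X,q')$ together with a set $D\subseteq R$ and a *trigger* $c\in D$. We require that $X\cap R\subseteq D$ and that no edge from $q$ has a guard $X'$ with $X'\cap R\subseteq D\setminus\{c\}$.

The move leads to the mode $(q',(R\setminus D)\cup\kappa(q'))$. The clocks of $D\setminus\{c\}$ expire *silently* during the delay, and $c$ expires at its end. A *history* from $q$ is a sequence of moves starting in $(q,\kappa(q))$.

Let $f_c$ be the density of $c$, and let $G_c(x)=\int_x^\infty f_c$. The function $G_c$ has the same form as $f_c$, since integration introduces only rational factors and powers of $\eta$. For delays $t_1,\dots,t_n$ put $T_j=T_0+t_1+\dots+t_j$, with $T_0$ arbitrary. In a history of length $n$, a sample of $c$ drawn at step $i\ge0$ has exactly one of the following fates.

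| fate | factor |
|---|---|
| it triggers step $j$ | $f_c(T_j-T_i)$ |
| it expires silently in step $j$ | $G_c(T_{j-1}-T_i)-G_c(T_j-T_i)$ |
| it is overwritten in step $j$ while running | $G_c(T_j-T_i)$ |
| it is still running at the end | $G_c(T_n-T_i)$ |

**Lemma 4.** *Fix $n$ actions and the set $J$ of steps with positive delay. On this part of the trace space, the measure induced by $q$ has a density in $(t_j)_{j\in J}$. It is the sum, over the matching histories from $q$, of the product of the factors of all samples.*

**Example 2.** Let a single edge wait for two fresh clocks, both uniform on $[0,1]$. Either can be the trigger, and each history contributes $1\cdot(1-(1-t))=t$. So the edge behaves like one waiting for a single clock of density $2t$.

**The automaton.** Let $B$ be the largest breakpoint, or $0$ if there is none. Let $\mathcal B$ consist of the functions $x^pe^{-\lambda x}$ occurring in the $f_c$ and $G_c$, closed under lowering $p$. Write $\mathbf b(x)$ for the row of their values. The binomial theorem gives
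$$\mathbf b(x+t)=\mathbf b(x)\Theta(t),\qquad \Theta(t)_{(p,\lambda),(p',\lambda)}=\tbinom{p'}{p}t^{p'-p}e^{-\lambda t}\quad(p\le p'),$$
with all other entries zero. For $\phi\in\{f_c,G_c,-G_c\}$ and $0\le z\le B$, let $\phi^z$ be the column with $\phi(x)=\mathbf b(x)\phi^z$ whenever $\min(\lfloor x\rfloor,B)=z$. Then
$$\phi(T_j-T_i)=\mathbf b(0)\Theta(t_{i+1})\cdots\Theta(t_j)\,\phi^z\quad\text{for }z=\min(\lfloor T_j-T_i\rfloor,B).\tag{1}$$
Writing $\theta_j$ for the fractional part of $T_j$, we also have
$$\lfloor T_j-T_i\rfloor=\lfloor T_{j-1}-T_i\rfloor+\lfloor t_j\rfloor+[\theta_{j-1}<\theta_i]+[\theta_j<\theta_{j-1}]-[\theta_j<\theta_i].\tag{2}$$
The three brackets together contribute $0$ or $1$. Fractional parts are thus needed only for comparisons, and we call them *atoms*.

The *code* of a trace is $\theta_0\sigma_1\cdots\sigma_n$. Here $\sigma_j$ is the action $a_j$ if $t_j=0$, and $(a_j,\min(\lfloor t_j\rfloor,B),\theta_j)$ otherwise.

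We define a weighted automaton that reads codes. A state consists of a mode $(q,R)$, a current atom $\theta$, and a *record* $(\theta_c,z_c,\beta_c)$ for each $c\in R$. The record holds the atom at which $c$ was sampled, the integer part of its age capped at $B$, and an index in $\mathcal B$. There are three operations.

- **Open** $c$: create a record $(\theta,0,\beta)$, for any $\beta$, with weight $\mathbf b(0)_\beta$.
- **Close** $c$ with $\phi$: delete its record, with weight $(\phi^{z_c})_{\beta_c}$.
- **Advance** by $(k,\theta',t)$: in every record, replace $z_c$ by
$$\min\big(B,\ z_c+k+[\theta<\theta_c]+[\theta'<\theta]-[\theta'<\theta_c]\big),$$
and replace $\beta_c$ by any $\beta'$, with weight $\Theta(t)_{\beta_c,\beta'}$. Then make $\theta'$ the current atom.

On a letter $\sigma=(a,k,\theta')$, the automaton chooses a timed move with action $a$ and a subset $D'$ of its silently expiring clocks. It then

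1. closes each $c\in D'$ with $G_c$;
2. advances by $(k,\theta',t)$;
3. closes the trigger with its density, and each other $c\in D\setminus D'$ with $-G_c$;
4. closes each $c\in(R\setminus D)\cap\kappa(q')$ with $G_c$, opens all clocks of $\kappa(q')$, and enters the new mode.

On a letter $\sigma=a$, it chooses an instant move with action $a$ and performs only item 4. Weights are multiplied along operations and summed over choices. This defines a matrix $M_\sigma(t)$ with finitely many non-zero entries per row. Here $t$ is a free variable, unconstrained by the letter.

The initial row $\alpha_q(\theta_0)$ opens the clocks of $\kappa(q)$ in mode $(q,\kappa(q))$ with current atom $\theta_0$. The final column $\omega$ closes every running clock $c$ with $G_c$. Put $\alpha=\alpha_{q_1}-\alpha_{q_2}$.

Finally we eliminate $t$. Let $\mathcal G$ be the set of distinct functions that are products of at most $|\mathcal C|$ members of $\mathcal B$. Write $M_\sigma(t)=\sum_{\gamma\in\mathcal G}\gamma(t)M_{\sigma,\gamma}$ with constant matrices $M_{\sigma,\gamma}$. A *word* is a sequence $\theta_0(\sigma_1,\gamma_1)\cdots(\sigma_n,\gamma_n)$ with arbitrary rational atoms. Its *weight* is $\alpha(\theta_0)M_{\sigma_1,\gamma_1}\cdots M_{\sigma_n,\gamma_n}\omega$.

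**Lemma 5.** *$q_1\sim q_2$ iff every word has weight zero.*

The automaton is infinite, but a theorem of Bojańczyk, Fijalkow, Klin and Moerman [2] confines the search to a finite part.

**Lemma 6.** *There is an explicit $\ell\le2^{N^{O(1)}}$ such that, if some word has non-zero weight, then so does a word with at most $\ell$ letters and atoms in $\{0,\dots,\ell\}$.*

Theorem 2 follows by evaluating the sum of the squared weights of these words in polynomial space.

## 4 Lower bounds

### 4.1 Finite systems – inclusion and exclusion

**Theorem 3.** *From a Boolean circuit $\Gamma$ with $k^2$ inputs one can construct, in time $2^{O(k)}|\Gamma|^{O(1)}$, an acyclic PA with one label and states $t_0,t_1$ such that $t_0\not\sim t_1$ iff $\Gamma$ is satisfiable.*

Assume that $k\ge1$, the gates are binary, and the inputs are $x_{ij}$ for $1\le i,j\le k$. A *wire* is an input or a gate. The set $Z$ of *facts* consists of

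- the pairs $(w,0)$ and $(w,1)$ for each wire $w$, and
- the sets $Z_i=\{\langle i,\alpha\rangle\mid\alpha\in\{0,1\}^k\}$ for $1\le i\le k$, which describe the values of the $i$th block of inputs.

We use *rules* $p,q\Rightarrow r$ of two kinds. For all $i,j,\alpha$ there is the rule
$$\langle i,\alpha\rangle,\langle i,\alpha\rangle\Rightarrow(x_{ij},\alpha_j).$$
For each gate $w=w'\circ w''$ and bits $e',e''$ there is the rule
$$(w',e'),(w'',e'')\Rightarrow(w,e'\circ e'').$$
Let $z^*$ be the fact that the output wire is $0$. For $u\in\mathbb R^Z$ define
$$g_0(u)=\max\big(\{u_{z^*}\}\cup\{u_p+u_q-u_r\mid p,q\Rightarrow r\}\big),\qquad g_i(u)=\max_{z\in Z_i}u_z .$$

**Lemma 7.** *$\Gamma$ is satisfiable iff some $u$ has $g_i(u)>g_0(u)$ for all $1\le i\le k$.*

Enumerate $Z$ as $z_1,\dots,z_d$. These are states of the PA: $z_1$ halts and $z_{i+1}$ moves to $z_i$ with probability one. Every linear form $\ell$ occurring in $g_0,\dots,g_k$ has coefficients at least $-1$ with sum $1$. Hence
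$$\pi_\ell=\frac{\ell+(1,\dots,1)}{d+1}$$
is a distribution on $Z$.

For each $I\subseteq\{1,\dots,k\}$ add a state $s_I$. It has a transition to $\pi_\ell$ for every form $\ell$ occurring in some $g_i$ with $i\in I\cup\{0\}$. Let $\mu_0$ and $\mu_1$ be uniform on the states $s_I$ with $|I|$ even and odd, respectively. Finally, add states $t_0$ and $t_1$ with single transitions to $\mu_0$ and $\mu_1$. The even and odd states cancel, as in Section 1, except in the directions $u$ described by Lemma 7.

**Corollary 1.** *Non-bisimilarity of PA is $\beta_2\mathrm P$-hard under polynomial-time many-one reductions and lies in $\mathrm P^{\beta_2\mathrm P}$. Moreover, bisimilarity*

1. *is in $\mathrm P$ iff $\beta_2\mathrm P=\mathrm P$;*
2. *cannot be decided in time $N^{o(\log N)}$ unless ETH fails;*
3. *is neither NP-hard nor coNP-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(N^{O(\log N)})$.*

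### 4.2 Continuous-time systems – clocks as memory

**Theorem 4.** *Bisimilarity of deterministic SA is PSPACE-hard, even if every clock is exponential with rate $1$.*

The reduction stores a tape in the set of running clocks. A clock may expire too early, but this can only abort the simulation and never makes it read a wrong symbol.

## 5 Related work and discussion

The linear structure of $\sim$ and the scheme of adding columns until they stabilise come from [10] and were refined in [8]. The latter also gives an NC algorithm when one side is a Markov chain.

In the model of [8], a move is a distribution $\pi$ on $L\times S$, and one reply must serve all labels. Both of our finite bounds carry over. For the upper bound, replace the $H_A$ by the single operator sending $(u_a)_{a\in L}$ to $s\mapsto\max_\pi\sum_a\pi(a,\cdot)u_a$, and let $X_s$ consist of the rows $(\pi(a,\cdot)E)_{a\in L}$. For the lower bound, let $z_1$ loop under a second label. The bounds also hold when only singletons $A$ are allowed, which, as noted in [10], gives the relation of Feng and Zhang [6].

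The distinction between frequent and rare constraints in Algorithm 1 is inspired by the duality test of Fredman and Khachiyan [9]. We combine it with the familiar device of examining jumps across walls. Lemma 2 is a standard monomial-counting argument for sparse polynomials. Theorem 3 combines the classical maximum–minimum identity with an encoding of circuits by linear inequalities, in the spirit of [5], and with the grouping of inputs into blocks from [1].

In continuous time, the use of fractional parts as ordered data follows Figueira, Hofman and Lasota [7]. Darwin and Kiefer [3] expand densities in independent functions to compare hidden Markov models with finitely many states. Those models have no clocks that persist across steps. Lemma 6 follows the equivalence test of [2], and the passage to polynomial space rests on the parallel approach to equivalence that goes back to Tzeng [13]. The new step is the reduction in Lemmas 4 and 5.

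## 6 Conclusion

Distribution bisimilarity of finite systems is decidable in quasi-polynomial time, and under ETH the exponent is optimal up to a constant factor. For deterministic stochastic automata it is PSPACE-complete with either exponential or expolynomial clocks. We leave open whether finite non-bisimilarity lies in $\beta_2\mathrm P$ itself, and whether bisimilarity is decidable for non-deterministic stochastic automata.

## A Proofs from Section 3

### A.1 Finite systems

**Proof of Lemma 1.** Choices in different states are independent, so
$$\mu H_Au=\mu(S_A)\cdot\max\{\mu'u\mid\mu\xrightarrow{A}\mu'\}\tag{3}$$
if $\mu(S_A)>0$. Otherwise $\mu H_Au=0$.

Let $U$ be the subspace of all $u$ such that $\mu u=\nu u$ whenever $\mu\sim\nu$. It contains $\mathbf 1$. By (3) and Definition 1, it is closed under every $H_A$. Hence $V\subseteq U$, which is one implication.

Conversely, let the columns of $E$ span $V$, and relate $\mu$ and $\nu$ if $\mu E=\nu E$. Since $H_A\mathbf 1=[S_A]$ lies in $V$, related distributions satisfy $\mu(S_A)=\nu(S_A)$. Suppose this value is positive. The sets $\{\mu'E\mid\mu\xrightarrow{A}\mu'\}$ and $\{\nu'E\mid\nu\xrightarrow{A}\nu'\}$ are compact and convex. As $H_A(Ex)\in V$, equation (3) shows that every linear functional $x$ has the same maximum on both. So the two sets are equal, and the relation is a bisimulation. ∎

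**Proof of Lemma 2.** Let $A$ be inclusion-minimal with $c=\rho H_Au\ne0$. Then $A\ne\emptyset$, and we show that $A$ is small. Encode $A'\subseteq A$ by the bits $y_a=[a\notin A']$. By minimality,
$$\rho H_{A'}u=c\prod_{a\in A}(1-y_a).\tag{4}$$
For a state $s$, list $A\cap L(s)$ as $a_1,\dots,a_r$ so that the values $v_j=(H_{\{a_j\}}u)(s)$ are non-increasing. Then
$$(H_{A'}u)(s)=\sum_{j=1}^rv_j\,y_{a_1}\cdots y_{a_{j-1}}(1-y_{a_j}).$$
This polynomial has at most $|L(s)|$ non-constant monomials, and all its variables are indexed by $L(s)$.

A function on $\{0,1\}^A$ has a unique multilinear representation. So each of the $2^{|A|}-1$ non-constant monomials of (4) is contributed by some state. This gives $2^{|A|}-1\le\sum_s|L(s)|\le m$. A state contributing $\prod_{a\in A}y_a$ has $A\subseteq L(s)$. ∎

**Proof of Proposition 1.** *Correctness.* Steps 1 and 2 do not change $f$ on $K$. The set $K$ is convex and open in its affine hull. A surviving inequality $\ell>0$ holds somewhere and fails somewhere in $K$, so $\ell$ takes both signs there and defines a half. Each wall is the intersection of $K$ with a hyperplane of its affine hull. Distinct walls meet in codimension at least two, if at all. Two halves with the same wall are equal or opposite.

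Apart from walls, $K$ is covered by $K^*$ and the opposites of the heavy halves. Terms containing $D$ vanish on $\bar D$, so step 3 tests cancellation on these opposites. It remains to show that step 4 tests cancellation on a non-empty $K^*$.

Let $J_D$ be the sum of the jump terms, and let $z\in K^*\cap\partial D$ lie on no other wall. Such points have full measure in $K^*\cap\partial D$. Near $z$, the function $f$ is constant on each of $D$ and $\bar D$, and the difference of these constants is $J_D(z)$. Also, $J_D$ is constant near $z$. Hence the jump terms cancel iff $J_D(z)=0$ at every such $z$.

Suppose that $f$ cancels on $K^*$. Being locally constant off the walls, it vanishes at every point of $K^*$ off the walls. So the value in (a) is zero and all jump terms cancel.

Conversely, suppose that $f(p)=0$ at the point chosen in (a) and that all jump terms cancel. For almost every $x\in K^*$, the point $x$ is on no wall and the segment from $p$ to $x$ avoids all intersections of two distinct walls. Indeed, the exceptional $x$ lie in finitely many proper affine subspaces. The segment crosses walls one at a time, each with jump zero, so $f(x)=0$. Correctness follows by induction on the number of terms, which decreases as shown next.

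*Complexity.* There are at most $3b$ heavy halves, and each call in step 3 receives at most $2r/3$ terms. If $\partial D$ meets $K^*$, then neither $D$ nor $\bar D$ is heavy, so the call in (b) receives fewer than $2r/3$ terms. Each term contributes to at most $b$ calls in (b). The recursive calls therefore receive at most $2br+br=3br$ terms in total.

Omit the calls without terms. The depth is then at most $\log_{3/2}r$, and there are at most $(3b)^jr$ calls at depth $j$. This gives $r^{O(\log b)}$ calls.

Every domain is described by the original constraints and by sign conditions on input forms. Every coefficient is some $\pm c_i$. All tests of emptiness, validity and equality of halves are therefore linear programs of polynomial size. For (a), go through the walls and add, for each, a side that keeps the domain non-empty. The chosen sides determine the value of $f$. So each call does polynomial work.

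Finally, the algorithm rejects iff some path in the recursion tree leads to a non-zero value in (a). Such a path consists of at most $\log_{3/2}r$ choices among at most $3br$ options. It can be guessed with $O(\log^2N)$ bits and followed in polynomial time. ∎

**Proof of Theorem 1.** We show that the columns of $E$ remain independent and in $V$. Step 3 always succeeds, because for each $s$ the cones $C_{s,v}$ cover $\mathbb R^d$ up to a null set. It ends with a non-empty open set $K$.

Let $M$ have rows $v^s$ for $s\in S_A$ and zero rows elsewhere. For $x\in K$ we have $Mx=H_A(Ex)\in V$. Since $K$ spans $\mathbb R^d$, all columns of $M$ lie in $V$, and $w$ is one of them. On $K$ the function $f$ is the constant $\rho w$, which must be non-zero. As $\rho E=0$, the column $w$ is independent of the earlier ones. In particular there are at most $n$ rounds.

At termination, for all small $A$ and all basis vectors $\rho$,
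$$\rho H_A(Ex)=\sum_jx_jf_{A,\rho,j}(x)=0$$
for almost all $x$. By continuity, $\rho H_A(Ex)=0$ for all $x$. Lemma 2 extends this to all $A$. So the column space of $E$ contains $\mathbf 1$ and is closed under every $H_A$, and it therefore equals $V$. By Lemma 1, $E$ is a minimal bisimulation matrix.

Each entry of a new column is $0$ or $\pi e$, for a transition target $\pi$ and an earlier column $e$. If $\Delta$ is a common denominator of the input probabilities, all entries thus lie in $[0,1]$ and have denominators dividing $\Delta^n$. So all numbers have polynomial length. The count of small sets and Proposition 1 give the time bound $N^{O(\log b)}$.

For the oracle bound, a triple $(A,\rho,j)$ together with a rejecting path of Algorithm 1 is described by $O(\log^2N)$ bits, with $\rho$ given by its index in the basis. Step 2 is therefore a prefix search with $\beta_2\mathrm P$ queries. Step 3 needs at most $m$ further queries. ∎

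### A.2 Continuous-time systems

**Proof of Lemma 3.** Consider the distributions $\mu$ from which the edge taken is almost surely unique at every step. Let $\mathrm{Tr}_\mu(A_1,\dots,A_n)$ be the probability of making at least $n$ steps with the $i$th label in $A_i$ for all $i\le n$. Then $\mathrm{Tr}_\mu(A)=\mu(S_A)$. If this is positive, $\mu$ has exactly one $A$-successor $\mu'$, namely the law of the next state conditioned on the label being in $A$. It is again such a distribution, and
$$\mathrm{Tr}_\mu(A,A_2,\dots,A_n)=\mu(S_A)\,\mathrm{Tr}_{\mu'}(A_2,\dots,A_n).$$
Thus equality of $\mathrm{Tr}$ is a bisimulation on these distributions. Conversely, bisimilar ones have equal $\mathrm{Tr}$, by induction on $n$. The values on rectangles determine the measures. ∎

**Proof of Lemma 4.** Take independent variables $Y_{c,i}$ with densities $f_c$, and use $Y_{c,i}$ if $c$ is sampled at step $i$. Along a fixed history, the times $T_j$ are determined by the samples that have served as triggers. Two running clocks come from two further independent samples, so their values almost surely differ. By induction, and by determinism, almost every run of $n$ steps therefore follows exactly one history.

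Fix a history. If $Y_{c,i}$ triggers step $j$, then $Y_{c,i}=t_{i+1}+\dots+t_j$, where $t_{j'}=0$ for $j'\notin J$. These equations form a triangular change of variables, with determinant one, between the trigger samples and $(t_j)_{j\in J}$. By the definition of moves, up to a null set the run follows the history iff

- $t_j>0$ for all $j\in J$;
- every $Y_{c,i}$ expiring silently in step $j$ lies in $(T_{j-1}-T_i,\ T_j-T_i)$;
- every $Y_{c,i}$ overwritten while running in step $j$ exceeds $T_j-T_i$; and
- every $Y_{c,i}$ running at the end exceeds $T_n-T_i$.

Integrating out the independent non-trigger samples gives the stated product. Summing over histories proves the lemma. For $J=\emptyset$, the density is simply a probability. ∎

**Proof of Lemma 5.** For any sequence $w=\theta_0\sigma_1\cdots\sigma_n$, with timed letters at the positions in $J$, put
$$\Phi_w(\mathbf t)=\alpha(\theta_0)M_{\sigma_1}(t_1)\cdots M_{\sigma_n}(t_n)\,\omega .$$
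This is an analytic function of $\mathbf t\in\mathbb R^J$. It depends on the atoms only through the comparisons $[\theta_j<\theta_i]$ for $i<j$ in $J\cup\{0\}$.

Suppose that $w$ is the code of a trace with delays $\mathbf t$. By (2), every $z_c$ has its intended value. Fix a history and the subsets $D'$, and sum over the indices in $\mathcal B$. By (1), each sample contributes its closing function evaluated at its age when closed. Summing over the subsets $D'$ then produces the difference $G_c(T_{j-1}-T_i)-G_c(T_j-T_i)$ for each silent expiry. By Lemma 4, $\Phi_w(\mathbf t)$ is the difference of the trace densities of $q_1$ and $q_2$.

Assume that $\Phi_w\equiv0$ for all $w$ with rational atoms. The atoms of any code can be replaced by rationals in the same order, so the densities agree. Lemma 3 gives $q_1\sim q_2$.

Conversely, assume $q_1\sim q_2$ and take any $w$. Add $j\varepsilon$ to each $\theta_j$, for a small $\varepsilon>0$, and apply an increasing map into $(0,1)$. This makes the atoms distinct and preserves the comparisons above, so $\Phi_w$ is unchanged. Put $T_0=\theta_0$. For a timed letter $(a_j,k_j,\theta_j)$, let $t_j$ be $k_j$ plus the fractional part of $\theta_j-\theta_{j^-}$, where $j^-$ precedes $j$ in $J\cup\{0\}$.

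These delays are positive non-integers and give a trace with code $w$. All nearby points of $\mathbb R^J$ give the same integer parts and comparisons. So $\Phi_w$ equals the difference of the densities on a non-empty open set, where it vanishes almost everywhere by Lemma 3. By analyticity, $\Phi_w\equiv0$. If $J=\emptyset$, then $\Phi_w$ is a difference of two equal probabilities and the same conclusion holds.

Finally, distinct functions $t^pe^{-\lambda t}$ are linearly independent. Hence so are the products $\prod_{j\in J}\gamma_j(t_j)$ with $\gamma_j\in\mathcal G$. Their coefficients in $\Phi_w$ are the weights of the words over $w$ that have $\gamma_j=1$ at all instant letters. All other words over $w$ have weight zero. So $\Phi_w\equiv0$ iff all words over $w$ have weight zero. ∎

**Proof of Lemma 6.** We use the following result of [2, Section 4.1], valid over any field. Let the increasing bijections of $\mathbb Q$ act on a set $X$. Let $\mathrm{len}(X)$ be the largest number of strict inclusions in a chain of invariant subspaces of the space of finite linear combinations of elements of $X$. Then $\mathrm{len}$ is additive over disjoint unions of invariant sets, and the sets $\binom{\mathbb Q}{r}$ of $r$-element subsets satisfy
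$$\mathrm{len}\tbinom{\mathbb Q}{r}\le1+r\cdot\mathrm{len}\tbinom{\mathbb Q}{r-1}.$$
Since $\mathrm{len}\binom{\mathbb Q}{0}=1$, it follows that $\mathrm{len}\binom{\mathbb Q}{r}\le(r+1)!$.

Let $X$ be the set of states of our automaton with rational atoms, and work over $\mathbb R$. A state contains at most $k=|\mathcal C|+1$ atoms. Its orbit is determined by its finite data and the order type of its atoms, and is isomorphic to $\binom{\mathbb Q}{r}$ for some $r\le k$. Hence
$$\mathrm{len}(X)\le\ell:=|Q|\,\big(1+(B+1)|\mathcal B|\big)^{|\mathcal C|}\,k^k\,(k+1)!.$$

Let $U_j$ be the span of the rows $\alpha(\theta_0)M_{\sigma_1,\gamma_1}\cdots M_{\sigma_i,\gamma_i}$ with $i\le j$. The automaton only copies and compares atoms, so each $U_j$ is invariant. If $U_j=U_{j+1}$, then $U_j$ is closed under all the matrices and the chain is constant from there on. Thus $U_\ell$ contains every reachable row.

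If some word has non-zero weight, then $\omega$ does not vanish on $U_\ell$. So some word with at most $\ell$ letters has non-zero weight. An increasing bijection moves its at most $\ell+1$ atoms into $\{0,\dots,\ell\}$. ∎

**Proof of Theorem 2.** Restrict states and letters to atoms in $\{0,\dots,\ell\}$. Transitions do not leave this part, and it has $2^{N^{O(1)}}$ states and letters.

Each entry of $\alpha(\theta_0)$, $M_{\sigma,\gamma}$ and $\omega$ is a sum of at most exponentially many products, which can be listed in polynomial space. Their factors are input coefficients, rationals and powers of $\eta$. Write these entries as unreduced quotients of integer polynomials in $\eta$, and multiply all of them by the product of all denominators. This scales the weight of each word by a non-zero number. The result is an automaton over $\mathbb Z[\eta]$ of exponential size, even with polynomials written densely.

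With $\otimes$ denoting the Kronecker product, consider
$$\sum_{\theta_0=0}^{\ell}\ \sum_{j=0}^{\ell}\big(\alpha(\theta_0)\otimes\alpha(\theta_0)\big)\Big(\sum_{\sigma,\gamma}M_{\sigma,\gamma}\otimes M_{\sigma,\gamma}\Big)^{j}(\omega\otimes\omega).$$
This is the sum of the squares of the scaled real weights of the words in Lemma 6. By Lemmas 5 and 6 it is zero iff $q_1\sim q_2$. Since $\eta$ is transcendental, it is zero iff it is the zero polynomial in $\eta$.

Iterated sums and products of univariate integer polynomials, and of matrices over them, are computable in polylogarithmic space. Indeed, one operation needs logarithmic space, the operations can be arranged in a balanced tree, and intermediate results have polynomial size. Our computation has a constant number of such stages, each on data of exponential length. Recomputing the bits of intermediate data on demand gives polynomial space in $N$. ∎

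## B Proofs from Section 4

### B.1 Finite systems

**Proof of Lemma 7.** Suppose that $g_i(u)>\theta:=g_0(u)$ for all $i\ge1$, and let $X=\{z\mid u_z>\theta\}$. Then $X$ meets every $Z_i$ and omits $z^*$. It is closed under the rules, because $p,q\in X$ gives $u_r\ge u_p+u_q-\theta>\theta$. Choose one element of each $X\cap Z_i$, which defines an assignment of the inputs. By induction over the circuit, $X$ contains $(w,e)$ whenever wire $w$ has value $e$ under this assignment. As $z^*\notin X$, the output is $1$.

Conversely, let $X$ be the set of facts true under a satisfying assignment. Number the wires $1,\dots,W$ in topological order. Let $\mathrm{rk}(w,e)$ be the number of $w$, and give the elements of the $Z_i$ rank $0$. Put
$$u_z=2^{\mathrm{rk}(z)}-2^W[z\notin X].$$
For a rule $p,q\Rightarrow r$ we have $2^{\mathrm{rk}(p)}+2^{\mathrm{rk}(q)}\le2^{\mathrm{rk}(r)}$. Moreover, $r\notin X$ implies $p\notin X$ or $q\notin X$. Hence $u_p+u_q-u_r\le0$. Also $u_{z^*}\le0$, so $g_0(u)\le0$. Since $X$ meets every $Z_i$, we have $g_i(u)=1$ for $i\ge1$. ∎

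**Proof of Theorem 3.** The PA is acyclic and can be built within the stated time. For reals $y_0,\dots,y_k$,
$$\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|}\max_{i\in I\cup\{0\}}y_i=-\max\Big(0,\ \min_{i\ge1}y_i-y_0\Big).$$
To see this, let $i^*\ge1$ attain the minimum and pair each $I\not\ni i^*$ with $I\cup\{i^*\}$. Every pair with $I\neq\emptyset$ cancels, and the remaining pair gives the right-hand side.

Write $H$ for the operator of the only label. For $u\in\mathbb R^S$, with the $g_i$ applied to the restriction of $u$ to $Z$,
$$(Hu)(s_I)=\frac1{d+1}\Big(\max_{i\in I\cup\{0\}}g_i(u)+\sum_{z\in Z}u_z\Big).$$
Therefore
$$(\mu_0-\mu_1)Hu=-\frac{\max\big(0,\ \min_{i\ge1}g_i(u)-g_0(u)\big)}{2^{k-1}(d+1)}.\tag{5}$$

Suppose that $\Gamma$ is unsatisfiable. By Lemma 7, (5) vanishes for all $u$. No state $s_I$ halts, so by (3) the compact convex successor sets of $\mu_0$ and $\mu_1$ are equal. The identity relation together with the pairs $(t_0,t_1)$, $(\mu_0,\mu_1)$ and their converses is then a bisimulation.

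Suppose that $\Gamma$ is satisfiable. The restriction of $H^j\mathbf 1\in V$ to $Z$ is the indicator of $\{z_i\mid i>j\}$. These indicators span $\mathbb R^Z$, so the vector from Lemma 7 is the restriction of some $u\in V$. By (5),
$$(HHu)(t_0)-(HHu)(t_1)=(\mu_0-\mu_1)Hu\ne0 .$$
Since $HHu\in V$, Lemma 1 gives $t_0\not\sim t_1$. ∎

**Proof of Corollary 1.** On an input of length $N$, the computation of a $\beta_2\mathrm P$ machine is described by a polynomial-size circuit whose inputs are the guessed bits. Pad their number to $k^2$ with $k=O(\log N)$. Theorem 3 is then a polynomial-time reduction. Together with Theorem 1, this proves the first assertion and item 1.

A 3-CNF formula with $v$ variables and no repeated clauses has size polynomial in $v$. Taking $k=\lceil\sqrt v\,\rceil$ gives a PA of size $N=2^{O(\sqrt v)}$. Time $N^{o(\log N)}$ would then be $2^{o(v)}$, contradicting ETH. This is item 2.

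Item 3 follows from Theorem 1, since $\mathrm{DTIME}(N^{O(\log N)})$ is closed under complement and polynomial-time reductions. ∎

### B.2 Continuous-time systems

**Proof of Theorem 4.** We reduce from the following PSPACE-complete problem: given a deterministic Turing machine with tape alphabet $\{0,1\}$ and a number $n$ in unary, does it accept from the tape $0^n$ without leaving these cells? We may assume that the initial state $p_0$ is not halting.

Use clocks $y$ and $x_{i,v}$, for $1\le i\le n$ and $v\in\{0,1\}$. All edges below carry the same action. The initial location samples all $x_{i,0}$ and has an edge with empty guard to $\mathit{test}(p_0,1,0)$. There are locations $\mathit{accept}$ and $\mathit{dead}$ without edges. For each non-halting control state $p$, position $i$ and bit $v$, there are three locations.

- $\mathit{test}(p,i,v)$ samples $y$. An edge with guard $\{y\}$ leads to $\mathit{erase}(p,i,v)$. An edge with guard $\{x_{i,v}\}$ leads to $\mathit{test}(p,i,1)$ if $v=0$, and to $\mathit{dead}$ if $v=1$.
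- $\mathit{erase}(p,i,v)$ samples nothing. Its only edge has guard $\{x_{i,0},x_{i,1}\}$ and leads to $\mathit{write}(p,i,v)$.
- $\mathit{write}(p,i,v)$ samples $x_{i,v'}$, where the machine, reading $v$ in state $p$, writes $v'$ and continues in state $p'$ at position $i'$. Its only edge has empty guard. It leads to $\mathit{dead}$ if the machine rejects or leaves the tape, otherwise to $\mathit{accept}$ if it accepts, and otherwise to $\mathit{test}(p',i',0)$.

Only test locations have two edges, and one of these depends solely on the fresh sample of $y$. Ties therefore have probability zero from every location, and the SA is deterministic.

On each entry to $\mathit{test}(p,i,0)$, the pair $(p,i)$ agrees with the corresponding configuration of the machine, and $x_{j,v}$ is running only if cell $j$ holds $v$. This follows by induction: the edge guarded by $y$ can be taken only while the tested clock is running, and both clocks of a cell expire before it is rewritten. So $\mathit{accept}$ is reached only if the machine accepts.

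Conversely, suppose that the machine accepts. The simulation is completed provided that, in each of its finitely many positive delays, the intended clock expires first. This clock is $y$ in a test location and the running clock of the cell in an erase location. By memorylessness, each such event has conditional probability at least $1/(2n+1)$. So $\mathit{accept}$ is reached with positive probability.

Take two copies of this SA. In one of them, give $\mathit{accept}$ a loop with empty guard and a new action. By Lemma 3, the two initial locations are bisimilar iff the machine does not accept. PSPACE is closed under complement, so the theorem follows. ∎
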